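\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rs}{R^{\sharp}}
\DeclareMathOperator{\rRe}{Re}
\DeclareMathOperator{\rIm}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Ground State and Resonances in Non-relativistic QED\\
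without Induction on Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sigal's theorem on the ground state and resonances in
the standard model of non-relativistic QED. The renormalization group is
replaced by one a priori resolvent bound, obtained by rotating the photon field
into an independent copy of itself. The proof covers the ground state, all
simple levels (the case treated in the original proof), and degenerate levels
whose degeneracy is due to symmetry or is removed in second order.
\end{abstract}

\section{Introduction}\label{sec-intro}

\textbf{Problem and outline of the results}. In non-relativistic quantum
electrodynamics (QED), $n$ charged particles and the radiation field are
governed by the Hamiltonian
\begin{equation}\label{Hg}
H_g=\sum_{l=1}^n\frac1{2m_l}\big(p_l-gA(x_l)\big)^2+V(x)+H_f,
\qquad p_l=-i\nabla_{x_l}.
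\end{equation}
Photons have no mass. For $g=0$ every bound state energy of the particles
therefore lies at the tip of a branch of continuous spectrum, and it stays there
after complex dilation. Sigal \cite{Sigal} showed that, for small $g$, the
lowest of these energies nevertheless gives rise to a ground state of $H_g$, and
that the others turn into resonances or bound states.

Ground states can also be found by variational and compactness methods
\cite{BFS99,GLL}, but these need self-adjointness. All constructions of the
resonance eigenvalues that we know of pass through infinitely many energy
scales. The proof in \cite{Sigal} follows \cite{BFS98} and iterates the
Feshbach--Schur map on a Banach space of Wick kernels; for variants of this
scheme see \cite{BFFS,BBF,BBG}. The simplest earlier proof known to us is due to
Bach, Ballesteros and Pizzo \cite{BBP}, who treat a simple level of a
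one-electron atom by removing an infrared cut-off one momentum shell at a time
(see \cite{BDH} for the spin-boson model). Hasler and Lange \cite{HL1,HL2,HL3}
applied the renormalization group to certain degenerate levels in models with an
infrared regular coupling.

Here we work with the full Hamiltonian throughout. There is no infrared cut-off,
no sequence of effective operators and no Wick ordering. The infrared analysis
occupies Sections \ref{sec-rot}--\ref{sec-spec}. The precise relation between
our statements and those of \cite{Sigal}, including one case that we leave open,
is explained after Theorem \ref{thm-2}.

\medskip
\textbf{Standard model}. The operator \eqref{Hg} acts on $\cH=\cH_p\otimes\cF$.
Here $\cH_p$ is $L^2(\RR^{3n})$, or a subspace of given symmetry under
permutations of identical particles, and $\cF$ is the photon Fock space, with
vacuum $\Omega$, vacuum projection $P_\Omega$ and number operator $N$. The
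variable $k$ includes the polarization index, $\om=|k|$, and $\be=\be(k)\perp k$
is the real unit polarization vector, which does not depend on $|k|$. We set
\[
H_f=\int\om\,a^*(k)a(k)\,dk,\qquad
\phi(u)=\int\big(\overline{u(k)}a(k)+u(k)a^*(k)\big)\,dk,
\]
\[
A(y)=\phi(u_y),\qquad u_y(k)=\be\,\chi(k)\,\om^{-1/2}e^{-ik\cdot y}.
\]
The ultraviolet cut-off $\chi$ is real and $\la k\ra^4\chi$ is bounded, where
$\la k\ra=(1+|k|^2)^{1/2}$. We use two conditions.
\begin{itemize}
\item[(V)] $V$ is a finite sum of Kato--Rellich potentials, each depending on a
linear function of $x$. In particular it is $p^2$-bounded with relative bound
zero.
\item[(DA)] For some $\theta_0\in(0,\pi/4]$, the terms of
$V(e^\theta x)(p^2+1)^{-1}$ and the $L^\infty$-function
$\la k\ra^4\chi(e^{-\theta}k)$ extend analytically in $\theta$ to the strip
$|\rIm\theta|<\theta_0$.
\end{itemize}
Let $H_p=\sum_lp_l^2/2m_l+V$. We assume that it has eigenvalues
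$\epsilon_0<\epsilon_1<\cdots$ below its essential spectrum and call them
\emph{levels}. Fix $\nu\in(\epsilon_0,\inf\sigma_{ess}(H_p))$. Increasing $\nu$
slightly, we may assume that it is not a level.

\medskip
\textbf{Resonances}. We adopt the definition of \cite{Sigal}. Let
$\varphi_\be\in C^2(\RR^3,\RR)$ satisfy $\nabla\varphi_\be(0)=\be$ and be bounded
together with its first and second derivatives, uniformly in $\be$. Under (DA)
we also require that these functions, evaluated at $e^{\theta/2}y$, extend
analytically to the strip with uniform bounds. In \cite{Sigal} $\varphi_\be(y)$
is a function of $\be\cdot y$, such as $\tanh(\be\cdot y)$. The rotation
covariant choice $\be\cdot y/\la y\ra$ is also allowed. Put
\[
f_y(k)=\chi(k)\,\om^{-1}e^{-ik\cdot y}\varphi_\be(\om^{1/2}y),\qquad
f=\sum_lf_{x_l},\qquad F=\phi(f).
\]
Let $U_\theta=e^{i\theta T}$ be the unitary group of dilations
$x\to e^\theta x$, $k\to e^{-\theta}k$, and
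\begin{equation}\label{Hgtheta}
H_{g\theta}=U_\theta e^{-igF}H_g\,e^{igF}U_\theta^{-1}.
\end{equation}
Under (DA) this family extends analytically to complex $\theta$. Its non-real
eigenvalues for $\rIm\theta>0$ are the \emph{resonances} of $H_g$. A change of
$\rRe\theta$ is a unitary equivalence, so we take $\theta=i\vartheta$, with
$\vartheta$ in an arbitrary fixed compact interval $J\subset(0,\theta_0)$.

\medskip
\textbf{Degenerate levels}. This paragraph is not needed for simple levels.
Expand $H_{g0}=H_p+H_f+gI_1+g^2I_2+\cdots$, let $\Pi_j$ be the orthogonal
projection onto $\ker(H_p-\epsilon_j)\otimes\Omega$, and set
\[
M_j(\zeta)=\Pi_jI_2\Pi_j-\Pi_jI_1(H_p+H_f-\zeta)^{-1}I_1\Pi_j,
\qquad\zeta\in\CC^+.
\]
Under (DA) the limit $M_j=M_j(\epsilon_j+i0)$ exists (see the Appendix). It is
the usual matrix of second order shifts and widths on $\Ran\Pi_j$. By a
\emph{symmetry} we mean a unitary operator commuting with $H_p$, $H_f$, $F$ and
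all $U_\theta$ and $H_g$. We consider the following condition on $\epsilon_j$.
\begin{itemize}
\item[(L)] The symmetries act irreducibly on each generalized eigenspace of
$M_j$, and no difference of two distinct eigenvalues of $M_j$ has its argument
in $-J$.
\end{itemize}
Every simple level satisfies (L), and so does every irreducible multiplet. The
first half of (L) also holds whenever $M_j$ has simple spectrum. The second half
excludes finitely many angles, so it holds for all $J$ once $\theta_0$ is
decreased.

\medskip
\textbf{Main results}.

\begin{theorem}\label{thm-1}
Assume (V) and let $g>0$ be sufficiently small. In (i), (ii) and (iv) assume
also (DA), and let $\epsilon_j<\nu$ be a level which is simple or, more
generally, satisfies (L).
\begin{itemize}
\item[(i)] The level $\epsilon_j$ turns into eigenvalues $\epsilon_{j,\mu}$ of
$H_{g\theta}$, one for each $\mu\in\sigma(M_j)$. Each is either a resonance in
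the lower half-plane or an eigenvalue of $H_g$ of the same multiplicity.
\item[(ii)] They are semisimple, $\epsilon_{j,\mu}=\epsilon_j+O(g^2)$, and their
multiplicities add up to that of $\epsilon_j$.
\item[(iii)] Whatever the multiplicity of $\epsilon_0$, the operator $H_g$ has a
ground state, of energy $\epsilon_0+O(g^2)$. Every normalized ground state is
within $O(g)$ of a ground state of $H_p+H_f$.
\item[(iv)] The numbers $\epsilon_{j,\mu}$ do not depend on $\vartheta\in J$.
\end{itemize}
\end{theorem}

Fix $\alpha\in(0,\min J)$ so small that the levels below $\nu$ which satisfy (L)
still do so for the interval $J+[-\alpha,\alpha]$. For such a level let
$Z_j=\{\epsilon_{j,\mu}\}_\mu$. For any other level let $Z_j$ consist of the
point $\epsilon_j-Cg^2e^{-\theta}$, with a suitable constant $C$. Define
\[
S=\{te^{i\gamma}:t\ge0,\ |\gamma|\le\alpha\},\qquad
\cW_\theta=\bigcup_{\epsilon_j<\nu}\big(Z_j+e^{-\theta}S\big),
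\]
and the dense set $\cD=\bigcup_q\Ran(\one_{N\le q}\one_{|T|\le q})$.

\begin{theorem}\label{thm-2}
Assume (V) and (DA) and let $g>0$ be sufficiently small. The spectrum of
$H_{g\theta}$ in the half-plane $\rRe\zeta\le\nu$ lies in $\cW_\theta$. For
$\Psi,\Phi\in\cD$ the function $\la\Psi,(H_g-\zeta)^{-1}\Phi\ra$ continues
analytically from $\CC^+$ to $\{\rRe\zeta<\nu\}\setminus\cW_\theta$. As
$\zeta\to\epsilon_{j,\mu}$ in this set, the continuation multiplied by
$\epsilon_{j,\mu}-\zeta$ converges to a sesquilinear form in $\Psi,\Phi$ whose
rank is the multiplicity of $\epsilon_{j,\mu}$.
\end{theorem}

\noindent\textit{Discussion}.

(i) These statements correspond to Theorems I.1 and I.2 of \cite{Sigal}, which
are worded for levels of any multiplicity. The proof given there assumes, from
its Section V on, that the level is simple; the count in the degenerate case is
asserted in its Section IX without an argument. We recover the simple case in
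full, and add degenerate ground states and the degenerate levels obeying (L).
\emph{We fall short of the unrestricted wording}: for a degenerate level
violating (L) we locate the spectrum, but apart from the ground state we neither
construct nor count eigenvalues.

(ii) We know of no proof for that remaining case, and we doubt that the
unrestricted statement is true. At an angle excluded by (L) one resonance meets
the continuous spectrum issuing from another, and should pass to a different
sheet. A Jordan block would destroy the bound \eqref{apriori} below, which keeps
the number of soft photons finite. These two remarks are heuristic and are not
used.

(iii) In \cite{Sigal} the coupling is taken small compared with a function of the
level spacing and $\theta_0$, with an unspecified constant. Our threshold
depends on $H_p$, $\chi$, $\varphi_\be$, $\nu$, $J$ and $\alpha$, and we do not
track this dependence.

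(iv) The wedges turn with $\vartheta$, while the $\epsilon_{j,\mu}$ stay fixed.
So if $\alpha$ is small compared with the length of $J$, no other point near a
level satisfying (L) is an eigenvalue for all $\vartheta\in J$.

\medskip
\textbf{Approach}. Let $R(z)$ be the resolvent of $e^\theta H_{g\theta}$, and
$r(z)$ its compression to the unperturbed eigenspace. Suppose we know that
\begin{equation}\label{apriori}
z-s\ \text{ is in the resolvent set and }\ \|R(z-s)\|\le K/s,
\quad\text{for all }s>0.
\end{equation}
If $gK$ is small, this has two consequences. The norm of $R$ is controlled by
that of $r$, and the function $z+r(z)^{-1}$ is a contraction. For a simple level
the second fact yields a point $E$ with $|r(z)|\le2/|z-E|$. The first fact then
returns \eqref{apriori} with a constant \emph{independent of $K$}. Hence
\eqref{apriori} propagates from $-\infty$ up to a wedge with vertex $E$, and $E$
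is the eigenvalue.

The new step is the first fact, Proposition \ref{prop-rot}. Its proof adapts the
rotation argument of Maurey and Pisier for Gaussian measures \cite{Pisier} to
the extended Hamiltonian of scattering theory \cite{DG}. The transformation
$e^{-igF}$, and the idea of paying for its infrared gain with the localization
of the particles, are Sigal's; both are also used in \cite{BBP}. The
pull-through bound on the photon number goes back to \cite{Fr,BFS99}, and
$z+r(z)^{-1}$ is the Liv\v{s}ic or Feshbach matrix \cite{How}. Condition (L)
combines the second order splitting of \cite{HL1} with the use of Schur's lemma
in \cite{HL2}.

\medskip
\textbf{Organization of the paper}. Sections \ref{sec-PF} and \ref{sec-part}
contain estimates that do not involve the infrared problem. The two consequences
of \eqref{apriori} are derived in Sections \ref{sec-rot} and \ref{sec-self} and
combined in Section \ref{sec-spec}. The theorems are proved in Section
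\ref{sec-proof}. The Appendix contains the linear algebra needed for degenerate
levels. Constants $C,c>0$ never depend on $g$, $K$, $z$ or $\vartheta\in J$.

\section{Pauli--Fierz Transformation and Complex Deformation}\label{sec-PF}

In this section $\theta$ ranges over a compact subset of the strip. Without (DA)
we take $\theta=0$. Let $\Lambda=p^2+H_f+1$. We use the standard bounds
\begin{equation}\label{field}
\|a^\#(u_1)\cdots a^\#(u_q)\psi\|\le
C\prod_{l=1}^q\|(1+\om^{-1/2})u_l\|_2\ \|(H_f+1)^{q/2}\psi\|,\qquad q=1,2.
\end{equation}
They show that $H_g$ is self-adjoint on $\dom\Lambda$ for small $g$.

Since $[\phi(u),\phi(v)]=2i\rIm\la u,v\ra$, the commutator series for
$e^{-igF}H_ge^{igF}$ terminates, and
\begin{equation}\label{HPF}
H_{g0}=\sum_l\frac{\tilde p_l^{\,2}}{2m_l}+V+H_f+g\phi(i\om f)
+g^2\|\om^{1/2}f\|_2^2,\qquad\tilde p_l=p_l-g\phi(v_l)-g^2b_l.
\end{equation}
Here $b_l=\rIm\la f,2u_{x_l}-\nabla f_{x_l}\ra$ and
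\[
v_l=u_{x_l}-\nabla f_{x_l}=\chi\,e^{-ik\cdot x_l}
\big[\om^{-1/2}(\be-\nabla\varphi_\be)+i\om^{-1}k\,\varphi_\be\big],
\]
with $\varphi_\be$ and $\nabla\varphi_\be$ evaluated at $\om^{1/2}x_l$. The
computation is valid on smooth compactly supported functions of $x$ with values
in $\dom H_f$ and with a bounded number of photons. These form a core for
$\Lambda$, so by Lemma \ref{lem-I} below \eqref{HPF} is an identity of
self-adjoint operators.

We have $|\be-\nabla\varphi_\be(y)|\le C\min(1,|y|)$ and
$|\dv v_l|=|\Delta f_{x_l}|\le C|\chi|(1+\om)$. Hence
\begin{equation}\label{gain}
|v_l|+|\dv v_l|+\om|f|\le C\la k\ra^{-2}\min\big(\om^{-1/2},\la x\ra\big).
\end{equation}
Moreover $u_y$, $f_y$, $\nabla f_y$ and $\Delta f_y$ are bounded in $L^2(dk)$
uniformly in $y$. So $b_l$, $\dv b_l$ and $\|\om^{1/2}f\|_2$ are bounded
functions of $x$.

The dilation multiplies $p$ and $H_f$ by $e^{-\theta}$, and replaces each
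coupling function $v(x,k)$, and separately its conjugate, by
$e^{-3\theta/2}v(e^\theta x,e^{-\theta}k)$. The phases $e^{\pm ik\cdot x_l}$ do
not change. Therefore all these functions continue analytically and keep their
bounds. We write
\[
H_{g\theta}=H_{p\theta}+e^{-\theta}H_f+I_{g\theta},\qquad
H_{p\theta}=e^{-2\theta}\sum_l\frac{p_l^2}{2m_l}+V(e^\theta x).
\]

\begin{lemma}\label{lem-I}
The operator $I_{g\theta}\Lambda^{-1}$ is analytic in $\theta$ and is a
polynomial in $g$. The term of order $g$ in $I_{g\theta}$ is linear in $a$ and
$a^*$. For $g\le1$ we have $\|I_{g\theta}\Lambda^{-1}\|\le Cg$ and
\begin{equation}\label{wbound}
\om^{1/2}\big\|[I_{g\theta},a^*(k)]\Lambda^{-1/2}\big\|
+\big\|[I_{g\theta},a^*(k)]\la x\ra^{-1}\Lambda^{-1/2}\big\|
\le Cg\la k\ra^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
For the first claims expand the squares in \eqref{HPF}, move $p_l$ to the right,
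and apply \eqref{field} at fixed $x$. Next,
\[
[I_{g0},a^*(k)]=-g\sum_l\frac1{2m_l}
\big(2\bar v_l\cdot\tilde p_l-i\dv\bar v_l\big)-ig\om\bar f,
\]
and for general $\theta$ one has the dilated formula. The operators
$\tilde p_l\Lambda^{-1/2}$ and $\la x\ra\tilde p_l\la x\ra^{-1}\Lambda^{-1/2}$
are bounded, so \eqref{gain} gives \eqref{wbound}.
\end{proof}

About the particles we use two classical results; see also \cite{HS,RS4}.
\begin{itemize}
\item (Balslev--Combes \cite{BC}.) In the half-plane $\rRe\zeta\le\nu$ the
spectrum of $H_{p\theta}$ consists of the levels $\epsilon_j<\nu$, which are
isolated and semisimple. On $\ker(H_p-\epsilon_j)$ the map $U_\theta$ continues
analytically to an isomorphism onto $\ker(H_{p\theta}-\epsilon_j)$.
\item (Combes--Thomas \cite{CT}.) The functions in $\ker(H_{p\theta}-\epsilon_j)$
decay exponentially in the $L^2$ sense.
\end{itemize}
For small $\theta_0$ the first result is ordinary analytic perturbation theory,
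and needs analyticity only of $V$ as a whole. It implies
\begin{equation}\label{partres}
\|(p^2+1+|\zeta|)(H_{p\theta}-\zeta)^{-1}\|\le C
\end{equation}
if $\rRe\zeta\le\nu$ and $\zeta$ keeps a fixed distance from the levels. Indeed,
for bounded $\zeta$ this follows by compactness. For large $\zeta$ it follows
from a Neumann series in the potential, because $|\arg e^{-2\theta}|<\pi/2$ and
$\|V(e^\theta x)(p^2+t)^{-1}\|\to0$ as $t\to\infty$. The last fact holds for
real $\theta$ by (V), and then for complex $\theta$ by Vitali's theorem.

Suppose now that $\rRe\zeta\le\nu$ and that the whole ray
$\zeta-e^{-\theta}[0,\infty)$ keeps a fixed distance from the levels. On this
ray $s+|\zeta|\le C\la\zeta-e^{-\theta}s\ra$. So \eqref{partres} and the spectral
theorem for $H_f$ give
\begin{equation}\label{neumann}
\|(\Lambda+|\zeta|)(H_{g\theta}-\zeta)^{-1}\|\le C
\end{equation}
for $g=0$, and a Neumann series extends this to small $g$. In particular
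\eqref{neumann} holds for $\rRe\zeta\le\epsilon_0-1$. Thus $H_{g\theta}$ is an
analytic family of closed operators on $\dom\Lambda$, and
$H_{g\theta}^*=H_{g\bar\theta}$.

\section{Localization of the Particles}\label{sec-part}

Fix a level $\epsilon_j<\nu$. Let either $\theta=i\vartheta$ with
$\vartheta\in J$, or $\theta=0$ and $j=0$. Put
\[
H=e^\theta H_{g\theta}=h+H_f+W,\qquad h=e^\theta H_{p\theta},\qquad
\lambda=e^\theta\epsilon_j,\qquad R(z)=(H-z)^{-1},
\]
\[
w(k)=[W,a^*(k)],\qquad\tilde w(k)=[a(k),W].
\]
Let $P$ be the Riesz projection of $h$ at $\lambda$, and let
$\Pi=P\otimes P_\Omega$. By exponential decay, $\la x\ra P$ and $P\la x\ra$ are
bounded. Choose $\delta\in(0,\frac12)$, independent of $\vartheta$, so that the
half-strip
\[
Q=\{z:\ \rRe(z-\lambda)<\delta,\ |\rIm(z-\lambda)|<\delta\}
\]
lies in $\{\rRe(e^{-\theta}z)<\nu\}$ and keeps a fixed distance from the points
$e^\theta\epsilon_{j'}$, $j'\ne j$. For $z\in Q$ and $s\ge0$ we have $z-s\in Q$
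and $\la z-s\ra\ge c(\la z\ra+s)$.

Taking adjoints replaces $\theta,z$ by $\bar\theta,\bar z$ and exchanges the
roles of $w$ and $\tilde w$. So each estimate below has an adjoint version, with
the factors in reverse order.

Adding $P$ to $h$ moves the eigenvalue $\lambda$ to $\lambda+1$, outside the
closure of $Q$. Hence $(h+P-z)^{-1}$ obeys \eqref{partres} on all of $Q$. As in
\eqref{neumann}, the operators
\[
\Rs_0(z)=(h+P+H_f-z)^{-1},\qquad\Rs(z)=(H+P-z)^{-1}
\]
exist on $Q$ for small $g$, and
\begin{equation}\label{Rsharp}
\|(\Lambda+|z|)\Rs_0(z)\|+\|(\Lambda+|z|)\Rs(z)\|\le C.
\end{equation}
It follows that $R(z)$ exists for large $z\in Q$, with
$\|R(z)\|\le C/\la z\ra$. Wherever it exists in $Q$,
\begin{equation}\label{RR}
R=\Rs+\Rs PR=\Rs+RP\Rs.
\end{equation}

\begin{lemma}\label{lem-x}
For $z\in Q$ we have $\|\Lambda\la x\ra\Rs(z)P\|\le C$.
\end{lemma}

\begin{proof}
Let $\xi=\la x\ra/(1+\tau\la x\ra)$ with $0<\tau\le1$. Then
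\[
\xi\Rs P=\Rs\big(\xi P+[H+P,\xi]\Rs P\big).
\]
The operators $\xi P$ and $P\xi$ are bounded uniformly in $\tau$. So are
$\nabla\xi$ and $\Delta\xi$, and hence $[H,\xi]\Lambda^{-1}$. Apply
\eqref{Rsharp} and let $\tau\to0$.
\end{proof}

Let $K\ge1$. We call $z\in Q$ \emph{admissible} if it satisfies \eqref{apriori},
and denote by $Q_K$ the set of admissible points at which $R(z)$ exists. If $z$
is admissible, then $z-s\in Q_K$ for all $s>0$. For $z\in Q_K$ put
\[
m(z)=\sup_{s\ge0}\|R(z-s)\|<\infty.
\]
From now on $gK$ is assumed to be sufficiently small.

\begin{lemma}\label{lem-beta}
There is a function $\beta$ with $\|\beta\|_2\le CgK$ such that, for admissible
$z$ and $s\ge\om$,
\begin{equation}\label{beta}
\|w(k)R(z-s)\|+\|R(z-s)\tilde w(k)\|\le\beta(k)\,(\om/s)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Rsharp}, $\|\Lambda^{1/2}\Rs(z-s)\|\le Cs^{-1/2}$. Write
$wR=w\Rs+w\Rs PR$. Use the first bound of \eqref{wbound} on the first term, and
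the second bound together with Lemma \ref{lem-x} on the other. This gives
\[
\|w(k)R(z-s)\|\le Cg\la k\ra^{-2}\big((\om s)^{-1/2}+K/s\big)
\le CgK\la k\ra^{-2}(\om s)^{-1/2}.
\]
The second term in \eqref{beta} is the adjoint version. We may thus take
$\beta=CgK\la k\ra^{-2}\om^{-1}$, which is square integrable in three
dimensions.
\end{proof}

\section{Rotation of the Field}\label{sec-rot}

Let $G(z)=\la\Omega,R(z)\Omega\ra_\cF$ be the vacuum expectation of the
resolvent, an operator on $\cH_p$. For $z\in Q_K$ the spectral theorem for $H_f$
defines an operator $G(z-H_f)$ on $\cH$. It equals $R(z)$ when $g=0$.

\begin{proposition}\label{prop-rot}
For $z\in Q_K$,
\[
\|R(z)-G(z-H_f)\|\le\pi\|\beta\|_2\,m(z).
\]
\end{proposition}

\begin{proof}
We add a second copy $\cF'$ of the Fock space, which is not coupled to the
particles, and mark its operators by primes. On $\cH\otimes\cF'$ let
$\hat H=H+H_f'$ and $\hat\Lambda=\Lambda+H_f'$. By \eqref{Rsharp} and
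\eqref{RR}, $(\Lambda+s)R(z-s)$ is bounded uniformly in $s\ge0$. Hence
$\hat H-z$, defined on $\dom\hat\Lambda$, has the inverse
\[
\hat R=R(z-H_f'),\qquad\text{with }\ \|\hat R\|\le m(z),\quad
\|\hat\Lambda\hat R\|<\infty.
\]

Regard $\cF\otimes\cF'$ as the Fock space over two copies of the one-photon
space. Let $O_t$ be the second quantization of the rotation of these two copies
by the angle $t$, so that
\[
O_t\,a(k)\,O_t^*=a(k)\cos t+a'(k)\sin t.
\]
This unitary group commutes with $h$ and with $H_f+H_f'$. Put
$\hat R_t=O_t\hat RO_t^*$. At $t=\pi/2$ the two fields have exchanged roles: the
primed one is coupled and the unprimed one is free. Taking expectations in the
vacuum of $\cF'$, we get
\[
\la\Omega',\hat R_0\,\Omega'\ra_{\cF'}=R(z),\qquad
\la\Omega',\hat R_{\pi/2}\,\Omega'\ra_{\cF'}=G(z-H_f).
\]
So it suffices to show that the path $\hat R_t$ has speed at most
$2\|\beta\|_2m(z)$.

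By \eqref{field}, $O_tWO_t^*\hat\Lambda^{-1}$ is a trigonometric polynomial in
$t$ with bounded coefficients. Thus $\hat R_t$ is differentiable in norm, and by
the group property its speed is constant. At $t=0$ its derivative is
$-\hat R\dot W\hat R$, where, as a form on $\dom\hat\Lambda$,
\begin{equation}\label{Wdot}
\dot W=\int\big(w(k)\,a'(k)+a'(k)^*\,\tilde w(k)\big)\,dk.
\end{equation}
The primed field is free, so $a'(k)\hat R=R(z-H_f'-\om)a'(k)$, with no
commutator term. We apply \eqref{beta} with $s=H_f'+\om$, and then the Schwarz
inequality:
\[
\int\|w(k)a'(k)\hat R\psi\|\,dk
\le\int\beta(k)\,\om^{1/2}\|(H_f'+\om)^{-1/2}a'(k)\psi\|\,dk
\le\|\beta\|_2\|\psi\|.
\]
The last step uses $\int\om\,a'(k)^*(H_f'+\om)^{-1}a'(k)\,dk=1-P_{\Omega'}$. So
the first term of \eqref{Wdot} contributes at most $\|\beta\|_2m(z)$ to
$\|\hat R\dot W\hat R\|$. The second term is estimated in the same way, using
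the resolvent on its left.
\end{proof}

Let $r(z)$ be the operator $\Pi R(z)\Pi$ on the finite-dimensional space
$\Ran\Pi$.

\begin{corollary}\label{cor-m}
For $z\in Q_K$,
\begin{equation}\label{m}
m(z)\le C\la z\ra^{-1}+C\sup_{s\ge0}\|r(z-s)\|.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{RR}, $R=\Rs+\Rs P\Rs+\Rs PRP\Rs$. Also
$\|PG(z-H_f)P\|\le C\sup_s\|r(z-s)\|$. So \eqref{Rsharp} and the proposition give
\[
\|R(z)\|\le C\la z\ra^{-1}+C\sup_{s\ge0}\|r(z-s)\|+CgK\,m(z).
\]
Apply this at all points $z-s$, take the supremum, and absorb the last term on
the left.
\end{proof}

\section{The Self-Energy}\label{sec-self}

\begin{lemma}\label{lem-pull}
Let $z$ be admissible, $\psi\in\dom\Lambda$ and $(H-z)\psi\in\Ran\Pi$. Then
\[
\|(1-\Pi)\psi\|\le CgK\,\|\Pi\psi\|.
\]
\end{lemma}

\begin{proof}
We have $a(k)(H-z)\psi=0$. The pull-through formula
$a(k)H=(H+\om)a(k)+\tilde w(k)$, tested against a countable core of $H^*$, gives
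\[
a(k)\psi=-R(z-\om)\tilde w(k)\psi\qquad\text{for almost every }k.
\]
By \eqref{beta},
$\|(1-P_\Omega)\psi\|^2\le\int\|a(k)\psi\|^2dk\le\|\beta\|_2^2\|\psi\|^2$.

We also have $(1-P)(H-z)\psi=0$, that is, $(1-P)\psi=-(1-P)\Rs_0(z)W\psi$. This
vector has norm at most $Cg\|\psi\|$, by the adjoint versions of \eqref{Rsharp}
and Lemma \ref{lem-I}. Since $1-\Pi=(1-P)+P(1-P_\Omega)$, we obtain
$\|(1-\Pi)\psi\|\le CgK\|\psi\|$. The claim follows because $gK$ is small.
\end{proof}

\begin{proposition}\label{prop-Sigma}
For $z\in Q_K$ the operator $r(z)$ is invertible. The self-energy
$\Sigma(z)=z+r(z)^{-1}$ satisfies, for all $z,z'\in Q_K$,
\begin{equation}\label{Sigma}
\|\Sigma(z)-\lambda\|\le C(gK)^2,\qquad
\|\Sigma(z)-\Sigma(z')\|\le C(gK)^2|z-z'|.
\end{equation}
\end{proposition}

\begin{proof}
Apply the lemma to $\psi=R(z)\eta$ with $\eta\in\Ran\Pi$. If $r(z)\eta=0$, then
$\psi=0$ and so $\eta=0$. Thus $r(z)$ is invertible. Put
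\[
X(z)=R(z)r(z)^{-1}\Pi,\qquad Y(z)=r(z)^{-1}\Pi R(z).
\]
Then $\Pi X=Y\Pi=\Pi$, and the lemma and its adjoint version give
$\|X-\Pi\|+\|Y-\Pi\|\le CgK$. Applying $\Pi$ to $(H-z)X=r^{-1}\Pi$, we find
\[
\Sigma(z)-\lambda=\Pi W\Pi+\Pi W(X(z)-\Pi).
\]
Here $\|\Pi W\|\le Cg$. Moreover $\|\Pi W\Pi\|\le Cg^2$, because the term of order
$g$ has vacuum expectation zero. This proves the first bound. The resolvent
identity gives $r(z')^{-1}-r(z)^{-1}=(z-z')Y(z)X(z')$, which is the same as
\[
\Sigma(z')-\Sigma(z)=(z-z')\,(Y(z)-\Pi)(X(z')-\Pi).
\]
This proves the second bound.
\end{proof}

\section{Spectrum of $H$}\label{sec-spec}

In this section $\vartheta\in J$. We do not yet know how large $Q_K$ is. The
next lemma produces a candidate for the eigenvalue without this knowledge.

\begin{lemma}\label{lem-fix}
Let $u$ be a function on a non-empty subset of $\CC$, with Lipschitz constant at
most $1/4$ and values in a closed disc. There is a point $E$ of this disc such
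that, wherever $u$ is defined,
\[
\tfrac12|z-E|\le|u(z)-z|\le\tfrac32|z-E|.
\]
\end{lemma}

\begin{proof}
Extend $\rRe u$ to $\CC$ by McShane's formula
$\inf_{z'}(\rRe u(z')+|z-z'|/4)$, and likewise $\rIm u$. Compose with the
nearest-point projection onto the disc. The result extends $u$ and is a
contraction of $\CC$ with constant $1/2$. Its fixed point $E$ satisfies
$|u(z)-E|\le\frac12|z-E|$.
\end{proof}

Let $Z$ be a finite non-empty subset of the disc $|z-\lambda|\le1$, and put
$d(z)=\dist(z,Z)$ and $c_\alpha=\sin(\alpha/2)$. If $z\notin Z+S$ and $s\ge0$,
then $z-s\notin Z+S$, and by the law of cosines
\begin{equation}\label{cone}
d(z-s)\ge c_\alpha\,(d(z)+s).
\end{equation}

\begin{proposition}\label{prop-cont}
There is a constant $C_0$ with the following property. Let $B\ge1$ and
$K\ge C_0B$, and let $gK$ be small. If $\|r(z)\|\le B/d(z)$ on
$Q_K\setminus(Z+S)$, then
\[
Q\setminus(Z+S)\subset Q_K,\qquad\text{and }\ \|R(z)\|\le K/d(z)\ \text{ on }
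Q\setminus(Z+S).
\]
\end{proposition}

\begin{proof}
By \eqref{m} and \eqref{cone}, if $C_0$ is large then
\begin{equation}\label{improved}
\|R(z)\|\le\frac{CB}{d(z)}\le\frac{c_\alpha K}{2d(z)}
\qquad\text{for }z\in Q_K\setminus(Z+S).
\end{equation}
Each horizontal line through $Q$ meets $Q\setminus(Z+S)$ in an open half-line
$L$ extending to $-\infty$. The points of $L$ far to the left belong to $Q_K$ if
$C_0$ is large, because $\|R(z)\|\le C/\la z\ra$ there.

Suppose that $L\not\subset Q_K$. Then $L\cap Q_K$ is a half-line with an endpoint
$z_0\in L$. By \eqref{improved} and \eqref{cone},
\[
\|R(z_0-s)\|\le\frac{K}{2(d(z_0)+s)}\qquad\text{for all }s>0.
\]
Take $0<t\le d(z_0)/K$ with $z_0+t\in L$. By a Neumann series, $R(z_0+t-s)$
exists for all $s>0$ and has norm at most $2\|R(z_0-s)\|\le K/s$. So $z_0+t$ is
admissible, and $z_0+t/2\in Q_K$. This contradicts the choice of $z_0$.
\end{proof}

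The next statement is the mean ergodic theorem for resolvents
\cite[Section VIII.4]{Yosida}, combined with Lemma \ref{lem-pull}.

\begin{proposition}\label{prop-eig}
In the situation of Proposition \ref{prop-cont}, let $E\in Z\cap Q$ lie outside
$(Z\setminus\{E\})+S$. As $z\to E$ outside $Z+S$, the operators $(E-z)R(z)$
converge strongly to a projection $P_E$ onto $\ker(H-E)=\ker(H-E)^2$. Its rank
equals that of $\lim_{s\downarrow0}s\,r(E-s)$.
\end{proposition}

\begin{proof}
The operators $\Gamma_z=(E-z)R(z)$ are uniformly bounded for such $z$, and
\[
1-\Gamma_z=(H-E)R(z),\qquad(H-E)\Gamma_z=(E-z)(1-\Gamma_z).
\]
So $\Gamma_z=1$ on $\ker(H-E)$, and $\Gamma_z\to0$ strongly on the closure of
$\Ran(H-E)$. For any $\psi$, let $\psi_0$ be a weak limit point of
$\Gamma_z\psi$. The second identity gives $\psi_0\in\ker(H-E)$, and the first
shows that $\psi-\psi_0$ is in the closure of the range. Hence $\cH$ is the
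direct sum of these two subspaces. This proves the first claim.

The points $E-t$, $t>0$, are admissible, and therefore so is $E$. By Lemma
\ref{lem-pull} and its adjoint version, $\Pi$ is injective on $\Ran P_E$, and
$\Pi^*$ is injective on $\Ran P_E^*=\ker(H-E)^*$. So $P_E$ has the same rank as
$\Pi P_E\Pi$.
\end{proof}

\begin{theorem}\label{thm-local}
For small $g$ the conclusion of Proposition \ref{prop-cont} holds, with $K$
independent of $g$, for the following sets $Z$.
\begin{itemize}
\item[(a)] If $\epsilon_j$ is simple: $Z=\{E\}$, where $E=\lambda+O(g^2)$ is a
simple eigenvalue of $H$.
\item[(b)] For any level: $Z=\{\lambda-Cg^2\}$, with a suitable constant $C$.
\item[(c)] If $\epsilon_j$ satisfies (L): $Z=\{E_\mu:\mu\in\sigma(M_j)\}$, where
$E_\mu=\lambda+g^2(e^\theta\mu+o(1))$ uniformly in $\vartheta$. Each $E_\mu$ is
an eigenvalue of $H$, whose multiplicity is the algebraic multiplicity of $\mu$.
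\end{itemize}
\end{theorem}

\begin{proof}
In each case we fix first $B$, then $K\ge C_0B$, and then take $g$ small.

(a) Take $B=2$. By \eqref{Sigma}, Lemma \ref{lem-fix} applies to the scalar
function $\Sigma$ on $Q_K$. It gives a point $E=\lambda+O(g^2)$ with
\[
\tfrac23\le|z-E|\,|r(z)|\le2\qquad\text{on }Q_K.
\]
The upper bound is the hypothesis of Proposition \ref{prop-cont}. The lower bound
and Proposition \ref{prop-eig} show that $P_E$ has rank one.

(b) Take $B=2/c_\alpha$. By \eqref{Sigma}, $\|\Sigma-\lambda\|\le C_1g^2$ on
$Q_K$ for some $C_1$. Let $Z=\{\lambda-BC_1g^2\}$. For $z\notin Z+S$,
\eqref{cone} gives
\[
|z-\lambda|=d(z-BC_1g^2)\ge c_\alpha d(z)+2C_1g^2.
\]
If also $z\in Q_K$, it follows that $\|r(z)\|\le2/|z-\lambda|\le B/d(z)$.

(c) One applies the argument of (a) to each eigenvalue of $\Sigma(z)$. The
details are in the Appendix.
\end{proof}

\section{Proof of Theorems \ref{thm-1} and \ref{thm-2}}\label{sec-proof}

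\textit{The ground state}. Let $\theta=0$ and $j=0$, so that $H$ is
self-adjoint, and put $E=\inf\sigma(H)$. A trial vector in $\Ran\Pi$ gives
$E\le\epsilon_0+Cg^2$. Hence $E\in Q$, and $E$ is admissible with $K=1$. For real
$z<E$ we have $m(z)=(E-z)^{-1}$ and $0\le r(z-s)\le r(z)$. So \eqref{m} gives
\[
1\le C(E-z)+C\|(E-z)r(z)\|.
\]
As $z\uparrow E$ the right side tends to $C\|\Pi\,\one_{\{E\}}(H)\Pi\|$. Thus $E$
is an eigenvalue.

By Lemma \ref{lem-pull}, every eigenvector $\psi$ at $E$ satisfies
$\|(1-\Pi)\psi\|\le Cg\|\Pi\psi\|$. Therefore
$(E-\epsilon_0)\Pi\psi=\Pi W\Pi\psi+\Pi W(1-\Pi)\psi$ has norm at most
$Cg^2\|\Pi\psi\|$. The ground states of $H_g$ are the vectors $e^{igF}\psi$, and
$\|(e^{igF}-1)\Pi\|\le g\|F\Pi\|\le Cg$. This proves Theorem \ref{thm-1}(iii).

\medskip
\textit{The spectrum}. From now on we assume (DA). For each level below $\nu$
let $Z_j=e^{-\theta}Z$, with $Z$ taken from Theorem \ref{thm-local}(a) or (c) if
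(L) holds, and from (b) otherwise. In the first case the points of $Z_j$ are the
$\epsilon_{j,\mu}$.

The difference of two vertices of $\cW_\theta$ is either
$\epsilon_j-\epsilon_{j'}+O(g^2)$ or $g^2(\mu-\mu'+o(1))$, even if they are
computed at different angles. By the choice of $\alpha$, for small $g$ and all
$\vartheta,\vartheta'\in J$,
\begin{equation}\label{sep}
\epsilon_{j,\mu}(\vartheta)\ \text{ lies in no wedge of }\cW_{\theta'}
\text{ other than that at }\epsilon_{j,\mu}(\vartheta').
\end{equation}
In particular Proposition \ref{prop-eig} applies to each $\epsilon_{j,\mu}$.
Together with Theorem \ref{thm-local}, it gives Theorem \ref{thm-1}(ii).

Let $\rRe\zeta\le\nu$ and $\zeta\notin\cW_\theta$. If $|\zeta-\epsilon_j|<\delta$
for some $\epsilon_j<\nu$, then $\zeta\notin\sigma(H_{g\theta})$ by Theorem
\ref{thm-local}. Otherwise, by \eqref{cone}, the ray
$\zeta-e^{-\theta}[0,\infty)$ keeps the distance $c_\alpha\delta-O(g^2)$ from
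these levels, and \eqref{neumann} applies. This proves the first statement of
Theorem \ref{thm-2}.

\medskip
\textit{Analytic continuation}. Let $F_\theta$ be the continuation of
$U_\theta FU_\theta^{-1}$. If $\psi$ has at most $q_0$ photons, then
$\|F_\theta^q\psi\|\le C^q\sqrt{(q_0+q)!}\,\|\psi\|$. So for $\Psi\in\cD$ the
exponential series defines an analytic function
$\Psi_\theta=e^{-igF_\theta}U_\theta\Psi$, equal to $U_\theta e^{-igF}\Psi$ for
real $\theta$.

For each $\theta$ the vectors $\Psi_\theta$ are dense. Indeed,
$U_\theta\cD=\cD$, so their closure contains $e^{-igF_\theta}\eta$ for every
$\eta$ with finitely many photons. Take for $\eta$ the partial sums of the series
$e^{igF_\theta}\psi$, with $\psi$ as above. The double series for
$e^{-igF_\theta}e^{igF_\theta}\psi$ converges absolutely, so
$e^{-igF_\theta}\eta\to\psi$.

For $\rRe\zeta\le\epsilon_0-1$ we have
\begin{equation}\label{combes}
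\la\Psi,(H_g-\zeta)^{-1}\Phi\ra
=\la\Psi_{\bar\theta},(H_{g\theta}-\zeta)^{-1}\Phi_\theta\ra,
\end{equation}
since the right side is analytic in $\theta$ and equality holds for real
$\theta$. The right side is analytic in $\zeta$ on
$\{\rRe\zeta<\nu\}\setminus\cW_\theta$. This set, and its intersection with
$\CC^+$, are invariant under $\zeta\to\zeta-e^{-\theta}s$, $s\ge0$. Hence
\eqref{combes} holds on that intersection, and its right side is the required
continuation.

By Proposition \ref{prop-eig}, the continuation multiplied by
$\epsilon_{j,\mu}-\zeta$ converges to $\la\Psi_{\bar\theta},P_E\Phi_\theta\ra$,
where $E=e^\theta\epsilon_{j,\mu}$. By density this form has the rank of $P_E$.
Theorem \ref{thm-2} is proved.

\medskip
\textit{Resonances and bound states}. The limiting form is not zero, and the
left side of \eqref{combes} is analytic in $\CC^+$. Thus
$\rIm\epsilon_{j,\mu}\le0$. If $\epsilon_{j,\mu}$ is real, we may approach it
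vertically from above. The spectral theorem then identifies the form with
$\la\Psi,\one_{\{\epsilon_{j,\mu}\}}(H_g)\Phi\ra$. Comparing ranks proves Theorem
\ref{thm-1}(i).

\medskip
\textit{Independence of $\theta$}. It is enough to consider
$|\vartheta-\vartheta'|\le\alpha$. Let $\epsilon$ and $\epsilon'$ be the values
of $\epsilon_{j,\mu}$ at these two angles. Suppose that
$\epsilon\notin\cW_{\theta'}$. Since $e^{-\theta}\in e^{-\theta'}S$, the ray
$\epsilon-e^{-\theta}(0,\infty)$ then avoids both $\cW_\theta$ and
$\cW_{\theta'}$, and by \eqref{combes} the two continuations agree on it. For
suitable $\Psi,\Phi$ one of them is unbounded at $\epsilon$, while the other is
analytic there. This is impossible.

So $\epsilon\in\cW_{\theta'}$, and \eqref{sep} gives
$\epsilon-\epsilon'\in e^{-\theta'}S$. In the same way
$\epsilon'-\epsilon\in e^{-\theta}S$. All non-zero points of these two wedges
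have positive real part, so $\epsilon=\epsilon'$. This proves Theorem
\ref{thm-1}(iv). \qed

\section{Appendix. Degenerate Levels}

We show that $M_j$ exists and prove Theorem \ref{thm-local}(c). We identify
$\Ran\Pi$ with $\Ran\Pi_j$ by means of $U_\theta$. Let $K$ be at least as large
as in part (b). Then every point of $Q\setminus(\lambda+S)$ belongs to $Q_K$ for
small $g$, and so does $\lambda-g$. On $Q_K$ put
\[
\widetilde M(z)=g^{-2}e^{-\theta}\big(\Sigma(z)-\lambda\big).
\]
This matrix commutes with the symmetries, and by \eqref{Sigma} it has Lipschitz
constant $CK^2$.

\medskip
\textit{Second order}. Let $\zeta\in\CC^+$ with $z=e^\theta\zeta\in Q$. For small
$g$ the argument used for \eqref{combes}, applied to vectors in $\Ran\Pi_j$,
gives $r(z)=e^{-\theta}\Pi_j(H_{g0}-\zeta)^{-1}\Pi_j$. Since $\Pi_jI_1\Pi_j=0$,
the Neumann series yields
\[
\Pi_j(H_{g0}-\zeta)^{-1}\Pi_j
=(\epsilon_j-\zeta)^{-1}-g^2(\epsilon_j-\zeta)^{-2}M_j(\zeta)+O(g^3),
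\]
locally uniformly in $\zeta$. Thus $\widetilde M(z)\to M_j(\zeta)$ as $g\to0$.
Consequently $M_j(\zeta)$ is Lipschitz in $\CC^+$ near $\epsilon_j$, and the
limit $M_j$ exists. So far (L) has not been used.

Let $Q'=\{z\in Q_K:|z-\lambda|\le g\}$. For $z\in Q'$, fixed $t>0$ and small $g$,
\[
\|\widetilde M(z)-M_j\|\le CK^2(g+t)+\|\widetilde M(\lambda-t)-M_j\|.
\]
Letting $g\to0$ and then $t\to0$, we see that $\widetilde M(z)\to M_j$, uniformly
in $z\in Q'$ and $\vartheta\in J$.

\medskip
\textit{Diagonalization}. For a matrix $M$ in a small ball around $M_j$, let
$P_\mu(M)$ be its Riesz projection for a fixed small circle around
$\mu\in\sigma(M_j)$. It is analytic in $M$, and its rank $d_\mu$ is the algebraic
multiplicity of $\mu$. If $M$ commutes with the symmetries, then $P_\mu(M_j)$ is
an intertwining isomorphism from $\Ran P_\mu(M)$ onto $\Ran P_\mu(M_j)$. By (L)
the former space is therefore irreducible. By Schur's lemma $M$ acts on it as the
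scalar $d_\mu^{-1}\tr(MP_\mu(M))$, which is a Lipschitz function of $M$. Taking
$M=\widetilde M(z)$ and writing $P_\mu(z)=P_\mu(\widetilde M(z))$, we obtain on
$Q'$
\begin{equation}\label{diag}
r(z)=\sum_\mu\frac{P_\mu(z)}{\Sigma_\mu(z)-z},\qquad\|P_\mu(z)\|\le C.
\end{equation}
The scalar functions $\Sigma_\mu=\lambda+g^2(e^\theta\mu+o(1))$ have Lipschitz
constants at most $C(gK)^2$.

\medskip
\textit{Conclusion}. Lemma \ref{lem-fix}, applied to each $\Sigma_\mu$, gives
points $E_\mu=\lambda+g^2(e^\theta\mu+o(1))$. Let $Z$ be the set of these points.
Then $\|r(z)\|\le C/d(z)$ on $Q'$, by \eqref{diag}. On $Q_K\setminus Q'$ the first
bound in \eqref{Sigma} gives $\|r(z)\|\le2/|z-\lambda|\le4/d(z)$ for small $g$.
These constants do not depend on $K$, so Proposition \ref{prop-cont} applies
once $K$ is large.

By (L) and the choice of $\alpha$, no $E_\mu$ lies in the wedge of another. So
Proposition \ref{prop-eig} applies as well. Multiply \eqref{diag} by $s$, put
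$z=E_\mu-s$, and let $s\downarrow0$. The terms with $\mu'\ne\mu$ tend to zero.
The remaining term is a bounded projection of rank $d_\mu$, times a number of
modulus between $2/3$ and $2$. Hence the limit has rank $d_\mu$, and so has
$P_{E_\mu}$. \qed

\end{document}
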